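# Dynamics of non-invariant matrix models and of their random equivalents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Langevin dynamics of a large symmetric matrix whose energy is the sum of a potential for the eigenvalues and a potential for the entries. Parisi solved the statics of this model in perturbation theory. He conjectured that at every temperature its dynamics is that of a disordered model, in which the entries are taken in a randomly rotated basis. We prove the conjecture for even potentials, in a stronger form: the large-$N$ dynamics is the same for *every* orthonormal basis. The limit solves one closed equation, and evenness cannot be dropped. As an application we prove that a quartic model without disorder is metastable at low temperature.

## 1 Introduction

The planar solution of Brézin, Itzykson, Parisi and Zuber [1] concerns random matrices with a rotation invariant weight. Cugliandolo, Kurchan, Parisi and Ritort [2] broke this invariance by constraining the entries. They found numerically that the resulting models behave as glasses, although they contain no disorder. Parisi [3] then proposed a general picture, which we examine here.

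Let $\mathbb M$ be the space of real $N\times N$ matrices, with scalar product $\langle Y,Y'\rangle=\frac12\mathrm{Tr}\,Y^TY'$ and norm $|Y|$. Let $\mathbb S$ be the subspace of symmetric matrices, of dimension $n=N(N+1)/2$. We write $\hat z=z/\sqrt N$ and $\mathrm{tr}=\mathrm{Tr}/N$. A *frame* is an orthonormal basis $A=(A_\alpha)$ of $\mathbb S$, and $z_\alpha=\langle A_\alpha,z\rangle$. The Hamiltonian is

$$H_A(z)=\frac N2\,\mathrm{Tr}\,h(\hat z)+\sum_{\alpha}f(z_\alpha).\tag{1}$$

In the *standard frame* the coordinates are $z_{ik}$ for $i<k$, and $z_{ii}/\sqrt2$. This is the model of [3], up to a factor 2 and a convention on the diagonal. Applying a random orthogonal transformation $O$ of $\mathbb S$ to the standard frame gives the disordered model of [2,3].

A real function $\phi$ acts on $\mathbb S$ in two ways, locally and on the eigenvalues:

$$\phi_L(z)=\sum_\alpha\phi(z_\alpha)A_\alpha,\qquad \phi_E(z)=\sqrt N\,\phi(\hat z).$$

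The Langevin equation is

$$dz=-\big(f'_L(z)+h'_E(z)\big)\,dt+\sqrt{2T(t)}\,dB_t,\qquad z(0)=\psi_L(g).\tag{2}$$

Here $B$ is a standard Brownian motion in $\mathbb S$, $g$ is an independent standard Gaussian vector, and $\psi$ is odd and Lipschitz. The temperature $T(t)\ge0$ is any bounded measurable function, so quenches and annealing schedules are both allowed. We assume that $f,h$ are even and $C^2$, and that for some $\kappa,r\ge0$

$$-\kappa\le f''(x),\,h''(x)\le\kappa(1+|x|^r).\tag{3}$$

The main result of [3] is that, in the perturbative expansion of the statics, each potential acts on the other only as a quadratic term. The replica method gives the same formulae for random $O$. At low temperature the two models have different statics, because the standard frame admits crystalline states. Section 4.4 of [3] conjectures that their dynamical averages, in which $N\to\infty$ before $t\to\infty$, nevertheless agree. The crystal would then never be reached. We prove both statements.

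**Theorem 1.** *There are a real process $\zeta^L_t$ and a family of bounded self-adjoint operators $\zeta_t^E$ in a tracial von Neumann algebra with trace $\tau$, depending only on $f,h,\psi,T$, with the following property. For every sequence of frames, all times $t_1,\dots,t_k$, and all continuous $\phi,\phi_j$ of polynomial growth,*

$$\frac1n\sum_\alpha\phi\big(z_\alpha(t_1),\dots,z_\alpha(t_k)\big)\to\mathbb E\,\phi(\zeta^L_{t_1},\dots,\zeta^L_{t_k}),\qquad
\mathrm{tr}\prod_j\phi_j(\hat z(t_j))\to\tau\Big(\prod_j\phi_j(\zeta^E_{t_j})\Big)$$

*in $L^1$. The two limits are two representations of the solution of equation (10) below.*

Since the sequence is arbitrary, the convergence is uniform in the frame. It therefore holds for any random $O$ independent of the noise. The two models of [3] have the same limit at each time, and hence the same behaviour as $t\to\infty$.

**Theorem 2.** *Let $h(x)=(x^2-1)^2$ and $f=\lambda h$, with $\lambda>0$.*

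*(a) For every sequence of frames, every $\psi$, every schedule $T(\cdot)$ and every $t$,*

$$\lim_{N\to\infty}\frac{\mathbb E H_A(z(t))}n\ \ge\ \frac{\lambda}{1+\lambda}\,\frac1{64\sqrt e}.$$

*(b) In the standard frame, the Gibbs average at temperature $0<T\le\frac12$ satisfies*

$$\limsup_{N\to\infty}\frac{\langle H_A\rangle_T}n\le C_\lambda\,T\log(1/T).$$

Thus at low temperature the limits of large $N$ and large $t$ do not commute.

Rigorous equivalences between deterministic and disordered dynamics are known for quadratic interactions. Universality of first-order methods is proved in [4,5,6], and the Langevin dynamics of orthogonally invariant spin glasses is solved in [7]. Those universality results need a linear force and a delocalized coupling matrix. In (2) both forces are nonlinear, and nothing is assumed on the frame.

Two other works are close. Speicher and Wendel [8] treat a single entrywise function of orthogonally invariant matrices. Chen and El Alaoui [9] prove a state evolution with Gaussian and semicircular variables, for coordinates that multiply independent Gaussian matrices. Our problem involves arbitrarily many alternations of the two operations, with no disorder to average over.

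Several ideas in the proof are borrowed:

- The alternation of two sectors, each supplying noise to the other, underlies vector message passing [10].
- A basis of asymptotically Gaussian trees is used by Jones and Pesenti [11].
- Small contractions characterize Gaussian and semicircular limits in [12,13].
- Bounding a diagram by orienting it goes back to Mingo and Speicher [14].
- We pass from discrete to continuous time as in [7,15].

In Section 2 we analyse the diagrams, uniformly in the frame. In Section 3 we construct the limit and go from polynomials to Lipschitz functions. Section 4 proves Theorem 1 and relates it to the static formulae of [3]. Section 5 proves Theorem 2, and Section 6 gives our conclusions.

## 2 The tree expansion

All estimates in this section may depend on the trees involved, but are uniform in the frame.

### 2.1 Tensors and trees

Each leg of a tensor $K$ is a copy of $\mathbb S$ or $\mathbb M$, and $|K|$ denotes its Euclidean norm. Dividing the legs into inputs and outputs turns $K$ into an operator. If one class is empty, the operator norm is $|K|$.

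We call $K$ *tame* if the operator norm is $O(1)$ whenever both classes are nonempty. A tame tensor with at least two legs has $|K|=O(N)$. Fixing one of its legs at a unit vector leaves a tensor of Euclidean norm $O(1)$.

Suppose that tensors are ordered so that every contracted leg goes from an output of an earlier tensor to an input of a later one. Their contraction is then a composition of operators, and its norm is at most the product of their norms. We use this rule throughout, together with an elementary remark:

(∗) If the union of two disjoint nonempty sets is divided into nonempty classes $I,J$, the sets can be ordered so that the first meets $I$ and the second meets $J$.

By (∗), joining two tame tensors along one leg gives a tame tensor, provided each has a further leg.

We need two associative products:

$$Y\odot Y'=\sum_\alpha Y_\alpha Y'_\alpha A_\alpha\quad\text{on }\mathbb S,\qquad Y\star Y'=YY'/\sqrt N\quad\text{on }\mathbb M .$$

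Their units are $\sum_\alpha A_\alpha$ and $\sqrt N\,I$. As tensors with three legs both are tame, with norms $1$ and $\sqrt2$. For $\star$ this follows by computing on matrix units and using cyclicity of the trace. Moreover,

$$|Y\star Y'|\le\sqrt{2/N}\,|Y|\,|Y'|.\tag{4}$$

Fix a real separable Hilbert space $\mathcal W$. *Trees* are defined recursively, always with an odd number $d\ge3$ of children:

- a *leaf* is a vector $w\in\mathcal W$;
- a *local* tree is a list $[S_1,\dots,S_d]$ of leaves and spectral trees;
- a *spectral* tree is a list $(S_1,\dots,S_d)$ of leaves and local trees.

The kernel $K_S$ is a multilinear map with one input in $\mathbb S$ for each leaf, and with its output, the *root*, in $\mathbb S$. For a leaf it is the identity. For a local tree it is the $\odot$-product of the outputs of the children. For a spectral tree it is the symmetric part of their $\star$-product. Every $K_S$ is tame. We write $K_S(a)$ for the tensor obtained by fixing the root at $a\in\mathbb S$.

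**Lemma 3.** *Divide the leaves of $S$ into nonempty classes $I,J$, and regard $K_S(a)$ as an operator from $I$ to $J$.*

*(a) If $S$ is spectral, then $\|K_S(a)\|\le CN^{-1/2}|a|$.*

*(b) If $S$ is spectral, and $I$ and $J$ are contracted with legs of tensors $x$ and $x'$ respectively, the result has Euclidean norm at most $CN^{-1/2}|x||x'|$.*

*(c) If $S$ is local, then $\|\sum_\alpha K_S(A_\alpha)\otimes D_\alpha\|\le C\max_\alpha\|D_\alpha\|$ for all operators $D_\alpha$.*

*Proof.* Write the product at the root as a product of two factors with tame kernels. The symmetrization can be ignored because $a$ is symmetric. By (∗) we may call the kernels $K',K''$, where $K'$ has a leaf in $I$ and $K''$ has a leaf in $J$.

Then $K_S(a)$ is a composition of three operators. First, $K'$ maps its $I$-leaves to its root and its $J$-leaves. Next, the product tensor with one leg fixed at $a$ maps the root of $K'$ to that of $K''$. Finally, $K''$ maps its root and its $I$-leaves to its $J$-leaves.

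In (a) the middle operator is bounded by (4). In (c) it is the projector $\pi_\alpha$ onto $A_\alpha$, and $\|\sum_\alpha\pi_\alpha\otimes D_\alpha\|=\max_\alpha\|D_\alpha\|$.

If $x,x'$ have no other legs, (b) follows from (a) by taking the supremum over unit $a$. In general, fix their other legs at basis vectors and sum the squares. ∎

### 2.2 The propagator

Let $g(w)\in\mathbb S$, $w\in\mathcal W$, be centred jointly Gaussian vectors with $\mathbb E\,g(w)\otimes g(w')=\langle w,w'\rangle\mathrm{Id}$. For a kernel $K$ with leaves labelled $w_1,\dots,w_p$, let $Z(K)$ be the projection of $K(g(w_1),\dots,g(w_p))$ onto the $p$-th Wiener chaos. Put $Z_S=Z(K_S)$.

By Wick's theorem [16, Ch. 3], a bilinear product of $Z(K)$ and $Z(K')$ is a sum over partial matchings between the leaves of $K$ and those of $K'$. In each term the matched legs are contracted, a factor $\langle w,w'\rangle$ is attached to each pair, and $Z$ is applied to the resulting kernel. Only perfect matchings contribute to the expectation. In particular $\mathbb E|Z(K)|^2\le C|K|^2$.

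Define a scalar product of trees recursively. On leaves it is that of $\mathcal W$. Trees of different types, or with different numbers of children, are orthogonal. Otherwise

$$\begin{aligned}
\langle[S_1,\dots,S_d],[S'_1,\dots,S'_d]\rangle&=\sum_{\sigma}\prod_i\langle S_i,S'_{\sigma(i)}\rangle,\\
\langle(S_1,\dots,S_d),(S'_1,\dots,S'_d)\rangle&=\tfrac12\prod_i\langle S_i,S'_i\rangle+\tfrac12\prod_i\langle S_i,S'_{d+1-i}\rangle ,
\end{aligned}\tag{5}$$

where $\sigma$ runs over permutations.

**Lemma 4.** *The covariance $Q(S,S')=\mathbb E\,Z_S\otimes Z_{S'}$ has operator norm $O(1)$, and*

$$|Q(S,S')-\langle S,S'\rangle\mathrm{Id}|=o(N).$$

*Proof.* Each perfect matching $\gamma$ contributes a fixed multiple of a contraction $Q^\gamma$ of two tame kernels. This gives the operator bound. For the second claim we use induction on the number of leaves. If either tree is a leaf, the identity $Q=\langle S,S'\rangle\mathrm{Id}$ is exact.

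*Different types.* Let $S$ be local and $S'$ spectral. Then $K_S(A_\alpha)=\bigotimes_iK_{S_i}(A_\alpha)$ is a tensor product of at least three factors, each of Euclidean norm $O(1)$. By Lemma 3(b), $|Q^\gamma A_\alpha|=O(N^{-1/2})$. Summing the squares over $\alpha$ gives $|Q^\gamma|=O(N^{1/2})$.

*Equal types, with a child split.* Suppose that some child, say $S'_j$, is matched to leaves of at least two children of $S$. Then $S'_j$ is not a leaf. Let $\Theta$ be the contraction of $K_{S'_j}$ with $K_S$ along these leaves. We obtain $Q^\gamma$ by applying to $\Theta$ the kernel of $S'$ with $S'_j$ replaced by a leaf, so $|Q^\gamma|\le C|\Theta|$.

We claim that fixing a suitable root of $\Theta$ at $A_\alpha$ leaves Euclidean norm $O(N^{-1/2})$. This gives $|\Theta|=O(N^{1/2})$.

If $S$ is local, then $S'_j$ is spectral. Fix the root of $S$ and apply Lemma 3(b) as above.

If $S$ is spectral, then $S'_j$ is local. Fixing the root of $S'_j$ turns it into a tensor product of at least three tensors $k_l$ of norm $O(1)$. Write the product at the root of $S$ as $K'\star K''$, where both factors are matched to $S'_j$. There are two cases.

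- Each $k_l$ meets only one of $K',K''$. The two inputs of $\star$ then form a tensor product of tensors of norm $O(1)$, and (4) proves the claim.
- Some $k_l$ meets both. It then comes from a spectral tree. Another of the $k$'s meets one of the factors, say $K'$. Use the order: all the other $k$'s, then $K'$, $k_l$, $K''$, $\star$. Each of the last four tensors has inputs and outputs, and $k_l$ contributes $O(N^{-1/2})$ by Lemma 3(a).

*Equal types, with no child split.* Now $\gamma$ induces a bijection $\sigma$ between the children. Summing over the matchings with given $\sigma$, we get the two product tensors at the roots, joined by $d$ lines carrying $Q(S_i,S'_{\sigma(i)})$.

Replace these by $\langle S_i,S'_{\sigma(i)}\rangle\mathrm{Id}$ one at a time. To bound each error, use the order: the difference, the product tensor of $S$, the other lines, the product tensor of $S'$. The error is $o(N)$ by induction.

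Two local product tensors joined by identity lines give $\mathrm{Id}$. This yields the first formula in (5).

Two spectral ones give $Q_\sigma=\mathbb E\,Y\otimes Y_\sigma$. Here $Y$ is the symmetric part of $G_1\star\dots\star G_d$ for independent standard Gaussians in $\mathbb S$, and $Y_\sigma$ is the permuted product. The operator $Q_\sigma$ is bounded and commutes with conjugation by orthogonal matrices. By Schur's lemma it preserves $\mathbb RI$ and is a scalar $c_N$ on traceless matrices. Thus

$$|Q_\sigma-c_N\mathrm{Id}|=O(1),\qquad c_N=\mathbb E\,\mathrm{tr}\,\hat Y\hat Y_\sigma+o(1).$$

Independent GOE matrices converge in moments to free semicircular variables [17, Ch. 5]. Hence $c_N\to\frac12$ if $\sigma$ is the identity or the reversal, and $c_N\to0$ otherwise. This yields the second formula in (5). ∎

### 2.3 The products

For a list of leaves and spectral trees, of any length $d\ge0$, let $L(S_1,\dots,S_d)$ be $Z$ of the $\odot$-product of their kernels. For a list of leaves and local trees, define $M(S_1,\dots,S_d)$ in the same way with $\star$. The empty list gives the corresponding unit.

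A finite sum of terms $Z(K)$, with fixed labels and $|K|=o(N)$, is called *negligible*. We write $\simeq$ for equality up to a negligible term.

**Lemma 5.** *Multiplication by $Z_S$, with either product, preserves negligibility. If $S_0,\dots,S_d$ are leaves or spectral trees, then*

$$Z_{S_0}\odot L(S_1,\dots,S_d)\simeq L(S_0,\dots,S_d)+\sum_{i=1}^d\langle S_0,S_i\rangle\,L\big((S_j)_{j\ne0,i}\big).\tag{6}$$

*If they are leaves or local trees, then*

$$Z_{S_0}\star M(S_1,\dots,S_d)\simeq M(S_0,\dots,S_d)+\langle S_0,S_1\rangle\,M(S_2,\dots,S_d).\tag{7}$$

*Proof.* Contract some leaves of an arbitrary kernel $K$ with leaves of $K_S$, and multiply the roots on either side. The result has norm at most $C|K|$. If some leaf is matched, use the order $K$, $K_S$, product. If none is, use the order $K$, product, $K_S$. We call this bound *stability*. It proves the first assertion.

Expand the left side of (6) or (7) over matchings $\gamma$. The empty matching gives the first term on the right. For any other $\gamma$, let $S_i$, $i\ge1$, be the first tree that it meets. By stability we can disregard the later factors. Let $\Theta$ be the kernel of the product of $S_0,\dots,S_i$, with only the pairs between $S_0$ and $S_i$ contracted.

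Suppose that one of these two trees, called $S$, has both contracted and uncontracted leaves in $\Theta$. Then $S$ is not a leaf. Let $K$ be the kernel of the product of the other $i$ factors, so that $|K|=O(N)$. We have

$$\Theta=\Big(\sum_\alpha K_S(A_\alpha)\otimes D_\alpha\Big)K ,$$

where $D_\alpha$ multiplies the root of $K$ by $A_\alpha$ on the appropriate side. The operator in parentheses has norm $O(N^{-1/2})$:

- In (6), $D_\alpha=\pi_\alpha$ and $S$ is spectral, so Lemma 3(a) applies.
- In (7), $\|D_\alpha\|\le\sqrt{2/N}$ and $S$ is local, so Lemma 3(c) applies.

Hence the term is negligible.

The remaining matchings pair all of $S_0$ with all of $S_i$. Their sum inserts $Q(S_0,S_i)$ in positions $0$ and $i$ of the product. The rest of the product is a tame tensor, so Lemma 4 lets us replace $Q(S_0,S_i)$ by $\langle S_0,S_i\rangle\mathrm{Id}$. Since $\sum_\alpha A_\alpha\odot A_\alpha$ is the unit, (6) follows.

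For (7), use the identity, valid in every frame,

$$\sum_\alpha A_\alpha\star Y\star A_\alpha=\frac{Y^T+(\mathrm{Tr}\,Y)I}{N}.$$

If $i=1$, then $Y$ is the unit and the right side is $1+1/N$ times the unit. If $i>1$, then $Y$ is the product of $S_1,\dots,S_{i-1}$, whose kernel is tame. That kernel has norm $O(N)$, and the kernel of $\mathrm{Tr}\,Y$ has norm $O(|I|)=O(\sqrt N)$. The right side therefore has a kernel of norm $O(1)$, and is negligible. ∎

## 3 An equivalent model

For random vectors in $\mathbb S$ put $\|z\|_N^2=\mathbb E|z|^2/n$. Extend $S\mapsto Z_S$ linearly. By Lemma 4, $\|Z_y\|_N^2\to\langle y,y\rangle$ for every finite combination $y$ of trees, so the form (5) is nonnegative. Divide by its null space and complete. The result is a Hilbert space

$$\mathcal H=\mathcal W\oplus\mathcal L\oplus\mathcal E ,$$

whose summands are spanned by leaves, local trees and spectral trees. It has two representations.

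**The local representation.** Let $\xi$ be the isonormal Gaussian process on $\mathcal W\oplus\mathcal E$. Send a leaf or spectral tree $S$ to $\xi(S)$, and send $[S_1,\dots,S_d]$ to the Wick product of $\xi(S_1),\dots,\xi(S_d)$. By (5) and the chaos decomposition, this extends to an isometry $y\mapsto y^L$ of $\mathcal H$ onto the odd square-integrable functions of $\xi$.

**The eigenvalue representation.** Let $s$ be the semicircular system on $\mathcal W\oplus\mathcal L$, with trace $\tau$. Its Wick products are defined by $W(\emptyset)=1$ and

$$s(x_0)W(x_1,\dots,x_d)=W(x_0,\dots,x_d)+\langle x_0,x_1\rangle W(x_2,\dots,x_d).$$

They identify $L^2(\tau)$ with the full Fock space, and the adjoint reverses the list [18]. Send a leaf or local tree $S$ to $s(S)$, and send $(S_1,\dots,S_d)$ to the self-adjoint part of $W(S_1,\dots,S_d)$. By (5), this extends to an isometry $y\mapsto y^E$ of $\mathcal H$ onto the $L^2$-closure of the odd self-adjoint polynomials in $s$ with real coefficients.

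For odd Lipschitz $\phi$ define $\phi_L(y),\phi_E(y)\in\mathcal H$ by

$$\phi_L(y)^L=\phi(y^L),\qquad\phi_E(y)^E=\phi(y^E).$$

If $P,P'$ are the spectral resolutions of two self-adjoint matrices or operators, then $\tau(P(dx)P'(dx'))$ is a coupling of their spectral laws. Consequently one-sided and two-sided Lipschitz bounds on $\phi$ pass to $\phi_E$, just as they do to $\phi_L$. This holds both on $\mathbb S$ and on $\mathcal H$. Polynomial approximation then shows that $\phi_E(y)$ is well defined. For other odd continuous $\phi$ we use the same definitions whenever the right sides are in $L^2$.

Equations (6) and (7) are exactly the recursions for Gaussian and free Wick products. Iterating them gives the following.

**Lemma 6.** *Let $P$ be a real polynomial and let the $S_j$ be leaves or spectral trees. Then*

$$\frac1n\sum_\alpha P\big((Z_{S_j})_\alpha\big)\to\mathbb E\,P(\xi(S_j))\quad\text{in }L^2 .$$

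*If $P$ is odd, then $P(\xi(S_j))=y^L$ for a finite combination $y$, and the vector with coordinates $P((Z_{S_j})_\alpha)$ is $\simeq Z_y$.*

*Let $P$ be a real noncommutative polynomial and let the $S_j$ be leaves or local trees. Then*

$$\mathrm{tr}\,P(\hat Z_{S_j})\to\tau\big(P(s(S_j))\big)\quad\text{in }L^2 .$$

*If $P$ is odd and self-adjoint, then $P(s(S_j))=y^E$ for a finite combination $y$, and $\sqrt N P(\hat Z_{S_j})\simeq Z_y$.*

*Proof.* By Lemma 5 and induction on the degree, the polynomial in the $Z_{S_j}$ is, up to a negligible term, a combination of $L$'s or $M$'s. The coefficients are those of the Wick expansion of the limiting polynomial. For odd $P$ only lists of odd length occur, which gives the assertions about $Z_y$.

Each average is $O(N^{-2})$ times the scalar product with the unit, and the unit has norm $O(N)$. By tameness, a nonempty list contributes $O(1/N)$ in $L^2$. Negligible terms contribute $o(1)$. Only the constant term remains. ∎

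Fix a sequence of frames. We say that random vectors $z^N$ *represent* $y\in\mathcal H$ if

$$\lim_j\limsup_N\|z^N-Z_{y_j}\|_N=0$$

for some, and hence every, sequence of finite combinations $y_j\to y$. This relation is linear, and it implies $\|z^N\|_N\to\|y\|$. A diagonal argument shows that every $y$ is represented.

The relation is also closed under approximation. If $z^{N,j}$ represents $y_j$ and $\lim_j\limsup_N\|z^N-z^{N,j}\|_N=0$, then $y_j$ converges and $z^N$ represents its limit.

**Proposition 7.** *If $z^N$ represents $y$ and $\phi$ is odd and Lipschitz, then $\phi_L(z^N)$ represents $\phi_L(y)$ and $\phi_E(z^N)$ represents $\phi_E(y)$.*

*If $z^1,\dots,z^k$ represent $y_1,\dots,y_k$, and $\phi,\phi_j$ are bounded and Lipschitz, then in $L^1$*

$$\frac1n\sum_\alpha\phi(z^1_\alpha,\dots,z^k_\alpha)\to\mathbb E\,\phi(y_1^L,\dots,y_k^L),\qquad \mathrm{tr}\prod_j\phi_j(\hat z^j)\to\tau\Big(\prod_j\phi_j(y_j^E)\Big).\tag{8}$$

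*Proof.* All the maps involved are Lipschitz, uniformly in $N$. It therefore suffices to treat finite combinations of trees, and to replace their representatives by the polynomials of Lemma 6.

Write $y^L=P(\xi(S_j))$. Choose an odd polynomial $P'$ within $\varepsilon$ of $\phi\circ P$ in Gaussian $L^2$. By Lemma 6, the mean empirical law of the coordinates of the $Z_{S_j}$ converges with all moments to a Gaussian law. This law is determined by its moments, so integrals of continuous functions of polynomial growth converge. Hence

$$\limsup_N\|(\phi\circ P-P')(Z_{S_j})\|_N\le\varepsilon .$$

Since $P'(Z_{S_j})$ represents the vector with local representation $P'(\xi(S_j))$, the claim for $\phi_L$ follows. The same approximation, without the parity condition, gives the first limit in (8).

Next write $y^E=P(s(S_j))$, which is a bounded operator. Choose an odd polynomial $p$ within $\varepsilon$ of $\phi$ on its spectrum. The mean spectral law of $X=P(\hat Z_{S_j})$ converges with all moments to the compactly supported law of $y^E$. Thus, for every $q\ge1$,

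$$\limsup_N\mathbb E\,\mathrm{tr}\,|(\phi-p)(X)|^q\le\varepsilon^q .\tag{9}$$

Taking $q=2$ and applying Lemma 6 to $p\circ P$ proves the claim for $\phi_E$. For the second limit in (8), approximate each $\phi_j$ by a polynomial, and use (9), Hölder's inequality and Lemma 6. ∎

## 4 The dynamical conjecture

### 4.1 The limiting equation

Take $\mathcal W=\mathbb Rw_0\oplus L^2(\mathbb R_+)$ with $\|w_0\|=1$, and let $b_t=\sqrt{2T(\cdot)}\,1_{[0,t]}$. The initial Gaussian vector in (2) is $g(w_0)$, and the integrated noise is $g(b_t)$. Consider the deterministic equation in $\mathcal H$

$$\zeta_t=\psi_L(w_0)-\int_0^t\big(f'_L(\zeta_u)+h'_E(\zeta_u)\big)\,du+b_t .\tag{10}$$

We show that it has a unique solution for which both forces are continuous $\mathcal H$-valued functions of time. Its two representations are the limits in Theorem 1.

### 4.2 Proof of Theorem 1

Fix a time horizon $t_0$. For $\rho\ge1$ let $f^\rho,h^\rho$ be the $C^2$ functions that agree with $f,h$ on $[-\rho,\rho]$ and have constant second derivative outside. They are even, satisfy (3), and have Lipschitz derivatives. Let $F^\rho=(f^\rho)'_L+(h^\rho)'_E$, with $\rho=\infty$ denoting the original force. By (3),

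$$\langle F^\rho(z)-F^\rho(z'),z-z'\rangle\ge-2\kappa|z-z'|^2 .\tag{11}$$

The force is also locally Lipschitz on $\mathbb S$. So (2) with force $F^\rho$ has a unique global solution $z^\rho$.

*Step 1: uniform bounds.* Shift $g(w_0)$ by $v$ and the Brownian path by $\int_0^\cdot u$. By (11) and Gronwall's lemma, $z^\rho(t)$ changes by at most $C(|v|+\|u\|_{L^2})$. The constant does not depend on $N$, $\rho$, the frame, or $t\le t_0$.

For a unit vector $a$, the variable $\langle a,z^\rho(t)\rangle$ is therefore Lipschitz along Cameron–Martin shifts. It is odd in the noise, so zero is a median. Gaussian concentration [19, §4.5] gives

$$\mathbb P\big(|\langle a,z^\rho(t)\rangle|>x\big)\le2e^{-x^2/C}.$$

Taking $a=A_\alpha$ bounds all moments of each coordinate. Now take $a=\sqrt2\,vv^T$, with $v$ in a $\frac14$-net of the unit sphere of $\mathbb R^N$ having at most $9^N$ points. This gives

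$$\mathbb P\big(\|\hat z^\rho(t)\|>x\big)\le2\cdot9^Ne^{-Nx^2/C}.\tag{12}$$

*Step 2: removing the cutoff.* We have $|f'-(f^\rho)'|(x)\le C|x|^{r+2}/\rho$, and likewise for $h$. Step 1 gives $\|(F^\infty-F^\rho)(z^\rho(t))\|_N\le C/\rho$. By (11) and Gronwall's lemma,

$$\sup_{t\le t_0}\|z(t)-z^\rho(t)\|_N\le C/\rho .\tag{13}$$

*Step 3: finite cutoff.* For finite $\rho$ the force is Lipschitz on $\mathcal H$, and on $\mathbb S$ uniformly in $N$. So (10) with force $F^\rho$ has a unique solution $\zeta^\rho$. In both spaces the Euler scheme with step $\delta$ has error at most $C_\rho\sqrt\delta$.

By Proposition 7 and induction, each Euler iterate in $\mathbb S$ represents the corresponding iterate in $\mathcal H$. Letting $\delta\to0$, we find that $z^\rho(t)$ represents $\zeta^\rho_t$. By (13), $\zeta^\rho_t$ converges uniformly on $[0,t_0]$ to a path $\zeta_t$, and $z(t)$ represents $\zeta_t$.

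*Step 4: the limit.* By (8) and Step 1, the local representations of $\zeta_t^\rho$ and $\zeta_t$ have uniformly bounded moments of each order. By (8) and (12), their eigenvalue representations have uniformly bounded operator norm. Hence, for $\rho\ge\rho_0$,

$$\|F^\rho(\zeta^\rho_t)-F^\infty(\zeta_t)\|\le C/\rho_0+C_{\rho_0}\|\zeta^\rho_t-\zeta_t\| ,$$

and the same bound holds for each of the two forces separately. Thus they are continuous in time and $\zeta$ solves (10). Uniqueness follows from (11) in $\mathcal H$.

Finally, (8) gives the limits in Theorem 1 for bounded Lipschitz test functions. The moment bounds and Hölder's inequality extend them to continuous functions of polynomial growth. ∎

The convention on the diagonal potential does not matter. Replacing $f$ on $N$ coordinates by another even potential satisfying (3) changes the force by $O(N^{-1/2})$ in $\|\cdot\|_N$. The argument of Step 2 then applies.

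### 4.3 The two spherical approximations

The static solution of [3] replaces each interaction by a quadratic term, with coefficient $R_E$ or $R_L$. In the dynamics these constants become causal kernels, accompanied by noise. We state this for the Euler scheme with Lipschitz forces, from which $\zeta$ was constructed.

**Proposition 8.** *Let $\zeta_k$ be the Euler iterates of (10), with $f',h'$ Lipschitz. There are real numbers $R^E_{kl},R^L_{kl}$ and vectors $\eta_k\in\mathcal W\oplus\mathcal E$, $\theta_k\in\mathcal W\oplus\mathcal L$ such that*

$$h'_E(\zeta_k)=\sum_{l\le k}R^E_{kl}\zeta_l+\eta_k,\qquad f'_L(\zeta_k)=\sum_{l\le k}R^L_{kl}\zeta_l+\theta_k .$$

The variables $\eta_k^L$ are jointly Gaussian. An entry therefore obeys a scalar Langevin equation with potential $f$, a linear memory term and coloured Gaussian noise. The operators $\theta_k^E$ are jointly semicircular. The matrix therefore obeys a free Langevin equation with potential $h$, a linear memory term and coloured semicircular noise.

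*Proof.* Let $\Pi_{\mathcal L},\Pi_{\mathcal E}$ be the orthogonal projections. Let $\mathcal L_k$ and $\mathcal E_k$ be spanned by the corresponding projections of $\zeta_0,\dots,\zeta_k$. Let $\mathcal F_k\subset\mathcal H$ consist of the vectors measurable with respect to $\xi(\mathcal W\oplus\mathcal E_k)$. Let $\mathcal G_k$ consist of those in the $L^2$-closure of the algebra generated by $s(\mathcal W\oplus\mathcal L_k)$.

The two chaos decompositions give

$$\Pi_{\mathcal E}\mathcal F_k\subset\mathcal E_k,\quad \Pi_{\mathcal L}\mathcal F_k\subset\mathcal F_k,\quad \Pi_{\mathcal L}\mathcal G_k\subset\mathcal L_k,\quad \Pi_{\mathcal E}\mathcal G_k\subset\mathcal G_k .$$

We claim that $\zeta_k\in\mathcal F_k\cap\mathcal G_k$. This is clear for $k=0$. If it holds up to $k$, then $\mathcal L_k\subset\mathcal F_k$, $f'_L(\zeta_k)\in\mathcal F_k$ and $\Pi_{\mathcal L}h'_E(\zeta_k)\in\mathcal L_k$. Hence $\Pi_{\mathcal L}\zeta_{k+1}\in\mathcal F_k$. The rest of $\zeta_{k+1}$ lies in $\mathcal W\oplus\mathcal E_{k+1}$, so $\zeta_{k+1}\in\mathcal F_{k+1}$. The argument for $\mathcal G_{k+1}$ is symmetric.

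Now choose $R^E_{kl}$ so that $\Pi_{\mathcal L}h'_E(\zeta_k)=\sum_{l\le k}R^E_{kl}\Pi_{\mathcal L}\zeta_l$. Choose $R^L_{kl}$ symmetrically. ∎

### 4.4 A counterexample without symmetry

Take $T=0$, $z(0)=0$, $h=x^4$ and $f=x^2/2-x$. With $u=\sum_\alpha A_\alpha$,

$$H_A(z)=\tfrac N2\mathrm{Tr}\,\hat z^4+\tfrac12|z|^2-\langle u,z\rangle .$$

In the standard frame $u$ is positive semidefinite with trace $\sqrt2N$. Hence

$$H_A(z)\ge\tfrac N2\|\hat z\|^4-N^{3/2}\|\hat z\|\ge-CN^{5/3}.$$

The energy starts at zero and decreases, so $H_A(z(t))/n\to0$.

In a Haar frame $u$ is uniform on the sphere of radius $\sqrt n$, and $\mathrm{tr}\,\hat u^4\to2$ in probability. Thus $H_A(u/4)/n\to-27/128$. The gradient flow of a convex function, started at $0$, satisfies $H_A(z(t))\le H_A(y)+|y|^2/2t$ for every $y$. Taking $y=u/4$ gives $H_A(z(t))/n<-1/6$ for $t\ge1$, with probability tending to one.

So the conjecture is false for general potentials that are not even.

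## 5 The crystal is not reached

A crystal has both its entries and its rescaled eigenvalues near $\pm1$. No vector of $\mathcal H$ has both properties. Since $\mathcal H$ does not depend on the frame, we can prove this by a first moment argument in a random frame. This is the entropy argument of [3, §4.2].

Write $\Sigma(\mu)=\iint\log|x-x'|\,d\mu\,d\mu$. Let $G$ be standard Gaussian in $\mathbb S$. Ben Arous and Guionnet [20] proved that the spectral measure of $\hat G$ satisfies a large deviation principle in the weak topology, with speed $N^2$ and good rate function

$$\mathcal I(\mu)=\tfrac14\int x^2d\mu-\tfrac12\Sigma(\mu)-\tfrac38 .$$

After translation and scaling, the inequality $\mathcal I\ge0$ reads

$$\Sigma(\nu)\le\tfrac12\log\mathrm{Var}(\nu)-\tfrac14 .\tag{14}$$

**Proposition 9.** *Every $y\in\mathcal H$ satisfies*

$$\big\||y^L|-1\big\|_2+\big\||y^E|-1\big\|_2\ge\tfrac18e^{-1/4}.$$

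*If $y^L=\pm1$ almost surely, then $\tau((y^E)^4)\ge1+1/(16\sqrt e)$.*

*Proof.* Suppose first that $y^L=\pm1$. The law $\mu$ of $y^E$ has second moment one. It is symmetric, because $y^E$ is odd in $s$. We claim that $\mathcal I(\mu)\le\frac12\log2$.

Suppose not, and use the bounded Lipschitz distance between measures. For some $\varepsilon>0$ and all large $N$, the spectral measure of $\hat G$ lies within $2\varepsilon$ of $\mu$ with probability at most $2^{-(1+\varepsilon)n}$.

In a Haar frame, a vector with prescribed coordinates $\pm1$ has the law of $\sqrt n\,G/|G|$. This vector is independent of $|G|$, and $|G|/\sqrt n\to1$. Its rescaled spectral measure therefore lies within $\varepsilon$ of $\mu$ with probability at most $2\cdot2^{-(1+\varepsilon)n}$. A union bound over the $2^n$ sign vectors yields a sequence of frames in which no sign vector has this property, for large $N$.

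Let $z^N$ represent $y$ in these frames. By Proposition 7 we may clip its coordinates to $[-1,1]$. Since $\|z^N\|_N\to1$ and $(1-|x|)^2\le1-x^2$ on $[-1,1]$, the vector of signs of $z^N$ also represents $y$. By (8) its spectral measure converges to $\mu$, a contradiction.

The claim says that

$$\Sigma(\mu)\ge-\tfrac14-\log2 .\tag{15}$$

Let $\nu_1,\nu_2$ be the laws of $|x|$ and $x^2$ under $\mu$. Symmetry gives $\Sigma(\mu)=\frac12\Sigma(\nu_2)$. Then (14) and (15) give $\mathrm{Var}(\nu_2)\ge1/(16\sqrt e)$, which is the second assertion.

Symmetry and Jensen's inequality also give

$$\Sigma(\mu)=\tfrac12\Sigma(\nu_1)+\tfrac12\iint\log(x+x')\,d\nu_1d\nu_1\le\tfrac12\Sigma(\nu_1)+\tfrac12\log2 .$$

Hence $\||y^E|-1\|_2^2\ge\mathrm{Var}(\nu_1)\ge1/(64\sqrt e)$.

For general $y$, let $\tilde y^L$ be the sign of $y^L$, with ties broken by the sign of $\xi(w_0)$. This variable is odd, so it defines $\tilde y\in\mathcal H$, and $\|y-\tilde y\|=\||y^L|-1\|_2$. Since $x\mapsto|x|-1$ is 1-Lipschitz,

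$$\tfrac18e^{-1/4}\le\big\||\tilde y^E|-1\big\|_2\le\big\||y^E|-1\big\|_2+\|y-\tilde y\| .\qquad∎$$

Here $1+1/(16\sqrt e)\approx1.038$. The value quoted in [3] for the corresponding annealed bound is $1.06$; we claim only the smaller constant derived above. By Proposition 7, the first inequality also constrains the output of any fixed number of odd Lipschitz local steps, odd Lipschitz spectral steps and linear combinations, applied to Gaussian seeds.

*Proof of Theorem 2(a).* Let $a_E=\||\zeta_t^E|-1\|_2$ and $a_L=\||\zeta_t^L|-1\|_2$. We have $h(x)\ge(|x|-1)^2$. By Theorem 1, the limiting energy is

$$\tau(h(\zeta_t^E))+\lambda\,\mathbb E\,h(\zeta^L_t)\ \ge\ a_E^2+\lambda a_L^2\ \ge\ \frac{\lambda}{1+\lambda}(a_E+a_L)^2 .$$

Now apply Proposition 9. ∎

*Proof of Theorem 2(b).* Approximate Hadamard matrices exist in every dimension; see [21] for sharper results. Paley's symmetric construction suffices here.

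Let $p\ge N$ be the least prime congruent to $1$ modulo $4$. By the prime number theorem for arithmetic progressions, $p/N\to1$. The matrix of Legendre symbols $\big(\frac{i-k}p\big)$ is symmetric, has off-diagonal entries $\pm1$, and has norm $\sqrt p$. Let $z_*$ be an $N\times N$ principal submatrix. Then $\mathrm{tr}\,\hat z_*^2=1-1/N$ and $\|\hat z_*\|^2\le p/N$. It follows that $\mathrm{tr}\,h(\hat z_*)\to0$.

Let $\nu$ be the law of $z_*+\sqrt T\,G$. Expanding the two quartic potentials, and using $\mathbb E\|\hat G\|^4=O(1)$, gives

$$\mathbb E_\nu H_A/n\le C_\lambda T+o(1).$$

Put $\epsilon=\langle H_A\rangle_T/n$ and $m=\langle|z|^2\rangle_T/n$. The Gibbs measure minimizes energy minus $T$ times entropy. Its entropy is at most $\frac n2\log(2\pi em)$, while that of $\nu$ is $\frac n2\log(2\pi eT)$. Therefore

$$\epsilon\le C_\lambda T+\tfrac T2\log(m/T)+o(1).$$

The local potential gives $m\le1+\sqrt{\epsilon/\lambda}$, so $\frac T2\log m\le\epsilon/2+T^2/(8\lambda)$. Substituting this proves (b). ∎

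## 6 Conclusions

For even potentials satisfying (3) we have proved the following.

- The large-$N$ Langevin dynamics exists at every temperature and solves the closed equation (10).
- It is the same in every frame. In particular, the matrix model and its random equivalent have the same dynamical averages, as conjectured in [3].
- The two spherical approximations of the perturbative statics have an exact dynamical counterpart, with no small parameter.
- In the quartic double-well model, the equilibrium energy tends to the crystalline value as $T\to0$, whatever the arithmetic of $N$. The dynamical energy stays a fixed distance above that value.

Our results concern times that are fixed as $N\to\infty$, which is the order of limits in [3]. We have not proved that dynamical averages converge as $t\to\infty$, nor estimated the lifetime of the metastable phase. Single-spin Monte Carlo dynamics for entries exactly equal to $\pm1$ is not covered, and we have not determined the order of the static transition.
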